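\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title{The Poisson boundary of the relativistic Brownian motion\\ in arbitrary Robertson--Walker space-times}
\author{Claude}
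\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Poisson boundary of the relativistic Brownian motion in every Robertson--Walker space-time with fiber $\Sph^d$, $\R^d$ or $\Hyp^d$, $d\geq 3$. The warping function is any smooth positive function on any interval: the log-concavity, expansion and growth hypotheses of Angst and Tardif are all removed. The boundary is one of five homogeneous spaces, selected by zero--one tests on a one-dimensional diffusion, together with a limit momentum when an explicit integral converges. We also construct a geodesically complete, expanding space-time whose Poisson boundary is non-trivial although the sample paths approach no light ray. This disproves the asymptotic form of a conjecture of Franchi and Le Jan.
\end{abstract}

\tableofcontents

\section{Introduction and setting}

\subsection{Long time asymptotics of the relativistic diffusion}

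The relativistic Brownian motion, or relativistic diffusion, describes a massive particle whose acceleration in proper time is a white noise. It was built by Dudley \cite{dudley} in Minkowski space-time and by Franchi and Le Jan \cite{flj} on any Lorentzian manifold. As for Riemannian Brownian motion, one would like to know what its sample paths remember at infinity, and how this reflects the geometry. This information is the Poisson boundary. Franchi and Le Jan conjectured that it can always be described by classes of light rays.
\par\medskip
The Poisson boundary of Minkowski space-time was found by Bailleul \cite{bailleul}, see also \cite{br,devissage}, and that of flat, exponentially expanding Robertson--Walker space-times by Angst \cite{angst1}. Almost sure asymptotics are known in the Schwarzschild and G\"odel space-times \cite{flj,godel} and for a class of log-concave warping functions \cite{angst2}. The most complete results we know are those of Angst and Tardif \cite{AT}. Besides the space-times of constant curvature, they treat the Robertson--Walker space-times whose warping function is defined on $(0,+\infty)$, tends to infinity, is log-concave, and has a regular type of growth. Their proofs start from growth rates of the temporal part of the process, which do not exist for a general warping function.
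\par\medskip
In this work we remove all these hypotheses. New behaviors appear. The boundary may be trivial, or reduce to an escape direction. It may contain a limit momentum, or a variable which exists only after a deterministic centering. Finally, the particle may converge to a point of space although the horizon is infinite, so that it follows no light ray.
\par\medskip
Given its temporal part, the process is a kinetic Brownian motion \cite{kinetic} with variable speed, hence a time-dependent random walk on the isometry group of the fiber. The tail boundary of such a walk need not be a homogeneous space \cite{cw}. We keep the d\'evissage principle of \cite{devissage}, and we compute stabilizers by differentiating tail variables along the group and using that a bounded martingale has finite bracket. This is a quantitative form of an idea going back to Furstenberg \cite{furstenberg}. The randomness of the speed is handled by a dichotomy for additive functionals, akin to center-tightness in \cite{ds}. One half of it uses Bismut's integration by parts \cite{bismut}, with a cut-off in the manner of \cite{thalmaier}. The other uses Marton's coupling argument \cite{marton}, implemented through Girsanov's theorem as in \cite{dgw}.
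\par\medskip
The rest of this section fixes the setting. The results are stated in Section \ref{sec.statement} and proved in Section \ref{sec.proof}.

\subsection{Geometric and probabilistic settings}

\subsubsection{Robertson--Walker space-times}

Throughout, $d\geq3$ and $k:=(d-1)/2$. The fiber $M$ is $\Sph^d\subset\R^{d+1}$, $\R^d$ or $\Hyp^d\subset\R^{1,d}$. Its curvature is $\kappa=1,0,-1$, and we set $\sn r=\sin r,\ r,\ \sinh r$ accordingly. The space-time is $(t_-,t_+)\times_\alpha M$, with metric $-dt^2+\alpha(t)^2g_M$, where $-\infty\leq t_-<t_+\leq+\infty$ and $\alpha$ is \emph{any smooth positive function}. Given an initial time $t_0$, put
\[
\eta:=1+\int_{t_0}^t\frac{du}{\alpha(u)},\qquad \Lambda:=\int_{t_0}^{t_+}\big(\alpha+\alpha^2\big)\,dt .
\]
The horizon is finite when the conformal time $\eta$ stays bounded.

Let $G$ be the identity component of the isometry group of $M$, so that $T^1M=G/\SO(d-1)$, and let $(\mathsf g_r)$ be the geodesic flow of $M$. We label the light ray passing through $x$ in the direction $\Theta$ at conformal time $\eta$ by $\mathsf g_{-\eta}(x,\Theta)$. This identifies the space of light rays with $T^1M$.

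\subsubsection{Relativistic Brownian motion}

The relativistic diffusion $(t_s,x_s,\dot t_s,\dot x_s)$ lives on the future unit tangent bundle. Its generator is $\mathcal L_0+\frac{\sigma^2}{2}\Delta_v$, where $\mathcal L_0$ generates the geodesic flow, $\Delta_v$ is the vertical Laplacian and $\sigma>0$. We assume $\dot x_0\neq0$, which holds at all positive times anyway. Set
\[
R:=\alpha(t)\sqrt{\dot t^2-1},\qquad E:=\alpha(t)\dot t=\sqrt{\alpha^2+R^2},\qquad v:=R/E,\qquad \Theta:=\dot x/|\dot x| .
\]
We replace proper time by $\tau:=\sigma^2\int_{t_0}^t\alpha(u)du\in[0,\tau_+)$, so that $d\tau=\sigma^2E\,ds$, and $\alpha,\eta$ are deterministic functions of $\tau$. The subscript $\infty$ denotes a limit as $\tau\to\tau_+$.

After this time change, the description of the process in \cite[Section 3.2]{AT} reads as follows. The momentum $R$ is a diffusion in $(0,\infty)$, which does not explode before $\tau_+$:
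\begin{equation}\label{eq.R}
dR=\sqrt E\,dW+\frac12\Big(\frac RE+(d-1)\frac ER\Big)d\tau .
\end{equation}
It drives three clocks, with $q_0=C_0=0$ and $D_0=1$:
\[
dq=\frac{E}{R^2}\,d\tau,\qquad dC=\frac{\alpha^2}{ER^2}\,d\tau=(1-v^2)\,dq,\qquad dD=v\,d\eta .
\]
Given the path $R$, we use $c=C_\tau$ as the time variable. Then $(x,\Theta)$ is the projection of the solution in $G$ of
\begin{equation}\label{eq.g}
dg=g\Big(H\,dD+\sum_{i=2}^dV_i\circ dB^i_c\Big).
\end{equation}
Here $B$ is a Brownian motion independent of $R$, the element $H$ generates the geodesic flow, and the $V_i$ are the standard basis of the orthogonal complement of $\mathfrak{so}(d-1)$ in $\mathfrak{so}(d)$. In the ambient coordinates,
\begin{equation}\label{eq.x}
dx=\Theta\,dD,\qquad d\Theta=-\kappa x\,dD-k\Theta\,dc+dN,
\end{equation}
where $dN=\sum_ie_i\,dB^i$ and $(\Theta,e_2,\dots,e_d)$ is an orthonormal basis of $T_xM$.

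\subsubsection{Poisson boundary and d\'evissage}

For a process $X$ indexed by $[0,\tau_+)$, let $\T(X):=\bigcap_\tau\sigma(X_u,\,u\geq\tau)$. Since $\tau$ is a coordinate of the relativistic diffusion, the invariant sigma field of the latter, that is its Poisson boundary, is $\T(R,x,\Theta)$. This also makes sense when the lifetime is finite. All equalities of sigma fields are up to negligible sets.

Let $X$ be a Markov process, and let a connected Lie group $G$ act on its state space. Assume that the action commutes with the transition kernels and that the initial law is quasi-invariant. We call a tail variable $Z$ \emph{smooth} if
\[
Z(\omega)=\int_G\varphi(\gamma)Z_0(\gamma\omega)\,d\gamma
\]
for some bounded tail variable $Z_0$ and some $\varphi\in C_c^\infty(G)$. Its \emph{derivative} $\lambda$, defined by $\lambda(Y):=\frac{d}{du}\big|_{u=0}Z(e^{uY}\omega)$, is a bounded tail variable with values in $\mathrm{Lie}(G)^*$. The following is a variant of the d\'evissage theorem of \cite{devissage} which allows non-compact stabilizers.

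\begin{lemm}\label{lem.dev}
Let $\bb$ be an equivariant tail variable with values in $G/S$, where $S$ is closed and connected. Suppose that the derivative of every smooth variable vanishes almost surely on the Lie algebra of the stabilizer of $\bb$. Then $\T(X)=\sigma(\bb)\vee\T(X/G)$, where $X/G$ is the quotient process.
\end{lemm}

\begin{proof}
By quasi-invariance, smooth variables are dense in $L^1(\T(X))$. Let $Z$ be one of them. By quasi-invariance and Fubini's theorem, for almost every $\omega$ the hypothesis holds at $\gamma\omega$ for almost every $\gamma$, hence for every $\gamma$ by continuity. Stabilizers being connected, $Z(\gamma\omega)=F(\omega,\gamma\bb(\omega))$, where $F(\omega,b)$ is continuous in $b$ and each $F(\cdot,b)$ is a $G$-invariant tail variable. The martingale $\E[F(\cdot,b)\,|\,\F_\tau]$ is an invariant function of $X_\tau$, so $F(\cdot,b)$ is $\T(X/G)$-measurable. Finally $Z=F(\cdot,\bb)$.
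\end{proof}

\section{Statement of the results}\label{sec.statement}

\subsection{The Poisson boundary for an arbitrary warping function}

In double integrals over $[0,\tau_+)^2$, a prime denotes the value at the second variable. For two non-decreasing functions $F$ and $T$ we write
\[
[F]_T:=\iint_{|T-T'|\leq1}(F-F')^2\,dT\,dT' .
\]
The boundary is governed first by $C_\infty$ and by
\[
\Q:=\iint_{|C-C'|\leq1}\sn^2(\eta-\eta')\,dC\,dC' ,
\]
which measures how far light travels while the direction $\Theta$ is randomized. When $\kappa\leq0$ we also need the delay $\delta$ of the particle behind light, its compensator $A$, and a variance $\V_1$. With $o$ a base point of $\Hyp^d$, they are
\[
\begin{array}{llll}
\kappa=0: & \delta:=\eta-\langle x,\Theta\rangle, & dA:=k\eta\,dC, & \displaystyle\V_1:=\iint\min(\eta,\eta')^2\,dC\,dC',\\[3mm]
\kappa=-1: & \delta:=\eta-\dist(o,x), & dA:=\frac k2\,dC, & \displaystyle\V_1:=\iint e^{-2|\eta-\eta'|}\,dC\,dC'.
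\end{array}
\]
We set $\V:=\V_1+[A]_q$. Note that $C_\infty$, $\Q$ and $\V$ depend only on the one-dimensional diffusion \eqref{eq.R}.

\begin{theo}\label{theo.main}
Let $d\geq3$ and let $\alpha$ be any smooth positive function. Each of $C_\infty$, $\Q$, $\V$ is almost surely finite or almost surely infinite, independently of the starting point. The following limits exist and define a random variable $\bb$.
\begin{enumerate}[\rm(a)]
\item If $\Q<\infty$ and $C_\infty<\infty$, the light ray $\mathsf g_{-\eta}(x,\Theta)$ converges almost surely to some $\bb\in T^1M$.
\item If $\Q<\infty$ and $C_\infty=\infty$, then $\bb\in M$. For $\kappa\leq0$ it is the almost sure limit of $x$. For $\kappa=1$ it is the limit in probability of $\cos(m(\tau))\,x+\sin(m(\tau))\,\Theta$ for a deterministic function $m$, which can be taken to be zero if the horizon is finite.
\item If $\Q=C_\infty=\infty$ and $\kappa\geq0$, then $\bb$ is a constant.
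\end{enumerate}
In the remaining cases $\kappa\leq0$, and almost surely $x$ goes to infinity in a direction $\theta_\infty\in\Sph^{d-1}$.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item If $\V=\infty$, then $\bb=\theta_\infty$.
\item If $\V<\infty$, then $\bb=(\theta_\infty,\delta_\infty)$, where $\delta_\infty\in\R$ is the limit in probability of $\delta_\tau-m(\tau,R_\tau)$ for a deterministic function $m$. This is so in particular if $A_\infty<\infty$, and then $\delta$ itself converges almost surely.
\end{enumerate}
If $\Lambda=\infty$, the invariant sigma field of the relativistic diffusion is $\sigma(\bb)$. If $\Lambda<\infty$, then $R$ converges almost surely to a variable $R_\infty>0$ with a density, and the invariant sigma field is $\sigma(\bb,R_\infty)$.
\end{theo}

\begin{rema}
A finite horizon implies $\Q<\infty$, so that only (a) and (b) occur. This is the dichotomy of \cite[Theorem 6]{AT}, now without any assumption on $\alpha$. The boundaries in Theorems 7 and 8 of \cite{AT} are of type (a), and that in Theorem 9 is of type (e) with $m=0$.
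\end{rema}

\subsection{Integral tests and examples}

When $C_\infty<\infty$, the condition $\Q<\infty$ just means $\int\sn^2(\eta)\,dC<\infty$. In the usual examples one therefore only has to test integrals against $dC$, and this can be done directly on $\alpha$. Put
\[
\rho:=1+\tau+\Big(\int_0^\tau\alpha\,d\tau\Big)^{1/2},\qquad d\bar C:=\frac{\alpha^2}{(\alpha+\rho)\rho^2}\,d\tau .
\]

\begin{prop}\label{prop.test}
Let $f\geq0$ be a deterministic continuous function. If $\int f\,d\bar C=\infty$, then $\int f\,dC=\infty$ almost surely. Conversely, $\int f\,dC<\infty$ almost surely if $\int f\,d\bar C<\infty$ and either $d\geq4$ or $\Lambda<\infty$. For $d=3$ the same conclusion holds if $\int f\log(2+\rho/\alpha)\,d\bar C<\infty$.
\end{prop}

Take for instance $\alpha(t)=at^\nu$ on $(0,\infty)$, with $\nu\in\R$. Then $d\bar C/dt$ is of order $t^{-3}$, $(t\log t)^{-3}$ or $t^{3\nu}$ according as $\nu>-1$, $\nu=-1$ or $\nu<-1$. Moreover $\Lambda<\infty$ exactly when $\nu<-1$. We obtain the following table.
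\begin{center}
\begin{tabular}{c|l|l}
fiber & type (a) & type (e), with $m=0$\\ \hline
$\Sph^d$ & always & never\\
$\R^d$ & $\nu>0$ or $\nu<-3$ & $-3\leq\nu\leq0$\\
$\Hyp^d$ & $\nu>1$, or $\nu=1$ and $a>1$ & $\nu<1$, or $\nu=1$ and $a\leq1$
\end{tabular}
\end{center}

\begin{rema}
For a hyperbolic fiber the transition takes place exactly at the Milne universe $\alpha(t)=t$. The statement of Theorem 9 in the arXiv version of \cite{AT} includes linear growth, while its proof is written for exponents in $(0,1)$. The table shows that $\alpha(t)=at$ with $a>1$ has to be excluded from that statement.
\end{rema}

\begin{rema}\label{rem.center}
The centering in (e) cannot be avoided. Let $\kappa=0$, $\tau_+=1$ and $\alpha\leq1$, so that $\Lambda<\infty$. Choose $\alpha=1$ on half of each interval $I_n=[1-2^{-n},1-2^{-n-1}]$, and so small elsewhere that $\eta\asymp2^n/n$ on $I_n$. Both $q$ and $C$ increase by an amount of order $2^{-n}$ on $I_n$. Hence $\Q=\infty$, $\V<\infty$ and $A_\infty=\infty$, and $\delta\to\infty$ by \eqref{eq.enlarged} below. With $\eta\asymp2^n$ instead, we get type (d).
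\end{rema}

\begin{rema}
We do not treat $d=2$. Nor do we turn all the tests of Theorem \ref{theo.main} into deterministic integrals: Proposition \ref{prop.test} covers the linear ones, with a logarithmic gap when $d=3$. Theorem \ref{theo.main} itself leaves no case undecided.
\end{rema}

\subsection{On the conjecture of Franchi and Le Jan}

The conjecture is stated informally in \cite{flj}. In its asymptotic form, suggested by the known examples, it says that the sample path approaches a class of light rays and that this class generates the invariant sigma field. This form is false.

\begin{theo}\label{theo.counter}
For each of the following properties there is a smooth non-decreasing function $\alpha:\R\to[1,\infty)$ with infinite horizon which satisfies it.
\begin{enumerate}
\item In $\R\times_\alpha\R^d$ and $\R\times_\alpha\Hyp^d$, the position $x$ converges almost surely to a point $x_\infty$ of the fiber, and $x_\infty$ generates the invariant sigma field.
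\item The Poisson boundary is trivial in $\R\times_\alpha\R^d$, and reduces to $\theta_\infty$ in $\R\times_\alpha\Hyp^d$.
\end{enumerate}
\end{theo}

These space-times are globally hyperbolic and geodesically complete. In the first example, the chronological past of the sample path is the whole space-time. By contrast, every light ray leaves all compact subsets of the fiber and has a strictly smaller past.

What survives of the conjecture is an algebraic statement. It follows at once from Theorem \ref{theo.main}, because the five spaces listed there are homogeneous under $G$, with stabilizers containing $\SO(d-1)$, while $R_\infty$ is invariant under $G$.

\begin{coro}
The Poisson boundary is a $G$-equivariant quotient of the space of light rays if and only if $\Lambda=\infty$. This holds in particular when the space-time is future null complete.
\end{coro}

\section{Proof of the results}\label{sec.proof}

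Sections \ref{sec.temp} and \ref{sec.add} deal with one-dimensional diffusions. Theorem \ref{theo.main} is proved in Sections \ref{sec.energy} to \ref{sec.infinite}, and the other statements in Section \ref{sec.examples}.

By H\"ormander's theorem, $(R,x,\Theta)$ has a density at each time $\tau>0$, and increasing $t_0$ does not affect Theorem \ref{theo.main}. So in its proof we assume that \emph{the initial law has an everywhere positive density}, which makes Lemma \ref{lem.dev} available.

We write $\Delta_n^TF$ for the increment of $F$ over $\{n\leq T\leq n+1\}$. For $F$ non-decreasing and $T$ continuous and increasing, it is elementary that
\begin{equation}\label{eq.facts}
[F]_T<\infty\iff
\begin{cases}\sum_n(\Delta^T_nF)^2<\infty&\text{if }T_\infty=\infty,\\ \int F^2\,dT<\infty&\text{if }T_\infty<\infty.\end{cases}
\end{equation}
Likewise $\Q<\infty$ means $\int\sn^2(\eta)\,dC<\infty$ if $C_\infty<\infty$, and it means $\sum(\Delta^C_n\eta)^2<\infty$ if $C_\infty=\infty$ and $\kappa\leq0$. We shall often use the following form of a lemma of Jeulin \cite{jeulin}.

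\begin{lemm}\label{lem.jeulin}
Let $\nu$ be a locally finite measure on $\mathbb N$ or $[0,\tau_+)$, and let $G_u^\eps$ be events such that $\lim_{\eps\to0}\liminf_u\Prob(G_u^\eps)=1$. If, with positive probability, $\int 1_{G^\eps_u}\,\nu(du)<\infty$ for all rational $\eps>0$, then $\nu$ is finite.
\end{lemm}

\begin{proof}
Let $4p$ be this probability, and choose $\eps$ such that $\Prob(G_u^\eps)\geq1-p$ for $u$ large. The integral is bounded on some event of probability $2p$. Take its expectation on that event.
\end{proof}

\subsection{The temporal subdiffusion}\label{sec.temp}

We consider more generally non-exploding real diffusions on $[0,\tau_+)$, with continuous coefficients that are smooth in $y$, such that
\begin{equation}\label{eq.y}
dy=\vs(\tau,y)\,dW+\mu(\tau,y)\,d\tau,\qquad \vs>0,\qquad|\partial_y\log\vs|+\frac{|\mu|+|\partial_y\mu|}{\vs^2}\leq K_0 .
\end{equation}
In the clock $q:=\int\vs^2d\tau$, such a process is a Brownian motion with bounded drift.

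\begin{lemm}\label{lem.meet}
If $\int\vs(\tau,0)^2d\tau=\infty$, then $q_\infty=\infty$ almost surely. If moreover $\partial_y\mu\leq0$, two independent solutions meet almost surely.
\end{lemm}

\begin{proof}
On $\{q_\infty<\infty\}$ the process $y$ converges, so $\vs(\tau,y_\tau)\asymp\vs(\tau,0)$, a contradiction. Up to their meeting time, the distance between two independent solutions is a non-negative local supermartingale. Its bracket must stay finite, so they meet.
\end{proof}

The process $y=\log R$ satisfies \eqref{eq.y}, with $\vs^2=E/R^2$ and $\mu=\frac12(d-2+v^2)\vs^2$. Its drift in the clock $q$ lies in $[\frac12,k]$. From $\partial_yE=v^2E$ and $v^2\vs^2=1/E$ we get
\begin{equation}\label{eq.contract}
\partial_y\log\vs=\frac{v^2}2-1,\qquad
2\partial_y\mu+(\partial_y\vs)^2=-\Big(1+\frac34v^4+(d-3)(2-v^2)\Big)\vs^2\leq-\vs^2 .
\end{equation}

\begin{prop}\label{prop.temp}
The increasing process $\eta-D$ is almost surely bounded. If $\Lambda=\infty$, then $q_\infty=\infty$ and $\T(R)$ is trivial. If $\Lambda<\infty$, then $q_\infty<\infty$, the limit $R_\infty\in(0,\infty)$ exists and has a density, and $\T(R)=\sigma(R_\infty)$.
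\end{prop}

\begin{proof}
We have $\sigma^2d(\eta-D)=d\tau/(E(E+R))\leq e^{-y}dq$, which is integrable since the drift of $y$ is at least $1/2$. Next, $\int\vs(\tau,0)^2d\tau\asymp\Lambda$, so Lemma \ref{lem.meet} settles the case $\Lambda=\infty$.

Let $\Lambda<\infty$. If $q_\infty$ were infinite, $y$ would tend to $+\infty$. This is impossible because $\vs^2\leq1+\alpha$ for $y\geq0$. So $q_\infty<\infty$ and $y$ converges. In the finite deterministic clock $\int(1+\alpha)d\tau$, the coefficients of \eqref{eq.y} and their $y$-derivatives are locally bounded up to the terminal time. By monotonicity, almost surely no solution explodes. Hence the solutions form a $C^1$ flow with positive derivative on the closed interval $[0,\tau_+]$, see \cite[Chapter 4]{kunita}.

This has two consequences. First, $\T(R)\subset\sigma(y_\infty)\vee\mathcal W_\tau$ for every $\tau$, where $\mathcal W_\tau$ is generated by the increments of $W$ after $\tau$. Second, since $y_0$ has a density, the law of $(y_\infty,W)$ is absolutely continuous with respect to the product of a Gaussian measure and the Wiener measure. Under this product, $\bigcap_\tau(\sigma(y_\infty)\vee\mathcal W_\tau)=\sigma(y_\infty)$ by Kolmogorov's zero--one law and Fubini's theorem. This identity passes to absolutely continuous measures.
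\end{proof}

In particular, \emph{$\eta$ can be replaced by $D$ in $\Q$ and $\V_1$} without affecting their finiteness.

The zero--one law of Theorem \ref{theo.main} also follows. The finiteness of each of $C_\infty$, $\Q$, $\V_1$, $[A]_q$ is an event of $\T(R)$, hence is trivial if $\Lambda=\infty$. If $\Lambda<\infty$, then $C_\infty\leq q_\infty<\infty$, and by \eqref{eq.facts} each of these quantities is finite if and only if it is finite for the constant path $R\equiv1$.

\subsection{Additive functionals}\label{sec.add}

\subsubsection{A sufficient condition for centering}

Here $y=\log R$ and $\Lambda=\infty$. For a second path $\tilde y$, and with $q$ the clock of $y$, set
\[
\|y-\tilde y\|_S^2:=\sum_j\sup\big\{|y_\tau-\tilde y_\tau|^2:\ \tau\geq S,\ j\leq q_\tau\leq j+1\big\},
\]
an empty supremum being zero.

\begin{lemm}\label{lem.center}
Let $F_\tau$ and $\eps_S\geq0$ be functionals of the path $y$, with $\eps_S\to0$ almost surely as $S\to\tau_+$. Suppose that for each $L$ there is a constant $K_L$ such that, for $T\geq S$,
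\[
\big|(F_T-F_S)(y)-(F_T-F_S)(\tilde y)\big|\leq K_L\big(\eps_S(y)+\eps_S(\tilde y)\big)
\]
whenever $\|y-\tilde y\|_S\leq L$ and the right-hand side is at most $1$. Then $F_\tau-m(\tau)$ converges in probability for some deterministic function $m$.
\end{lemm}

\begin{proof}
If two paths eventually coincide, the difference of their functionals $F$ converges. By Lemma \ref{lem.meet} we may thus fix $y_0$. Let $\mathcal B$ be an event of probability at least $1/2$. We first couple $y$ with a path $\tilde y$ of law $\Prob(\cdot\,|\,\mathcal B)$ so that $\|y-\tilde y\|_0$ is bounded in probability, uniformly in $\mathcal B$.

By F\"ollmer's theorem \cite{follmer}, under $\Prob(\cdot\,|\,\mathcal B)$ we can write $W=W^0+\int h\,d\tau$, where $W^0$ is a Brownian motion, $h$ is adapted and $\E\int h^2d\tau\leq2\log2$. Let $\tilde y$ and $y$ be the solutions driven by $W$ and $W^0$. Put $\Gamma:=\tilde y-y$ and $I:=\Gamma\int_y^{\tilde y}\vs(\tau,z)^2dz$. By the Cauchy--Schwarz inequality and \eqref{eq.contract}, the drift of $\Gamma^2$ is at most $-I+2|\Gamma h|\,\vs(\tilde y)$. Since $|\partial_y\log\vs|\leq1$, we also have
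\[
I\gtrsim\frac{\Gamma^2}{1+|\Gamma|}\max\big(\vs(y),\vs(\tilde y)\big)^2 .
\]
So the drift of $\Gamma^2$ is at most $-I/2+K(1+|\Gamma|)h^2$. If $T_L$ is the hitting time of $L\geq1$ by $|\Gamma|$, it follows that
\[
\Prob(T_L<\tau_+)\lesssim1/L,\qquad \E\int_0^{T_L}\Gamma^2dq\lesssim L^2 .
\]
Before $T_L$, and in the clock $q$, the coefficients of $\Gamma$ are $O_L(|\Gamma|)$, apart from the term in $h$. By Doob's inequality, the mean square oscillation of $\Gamma$ on $\{j\leq q\leq j+1\}\cap[0,T_L]$ is at most a constant depending on $L$ times $\E\int(\Gamma^2dq+h^2d\tau)$, integrated over the same set. Summing over $j$ proves the claim.

Now let $m_{S,T}$ be a median of $F_T-F_S$. Apply the claim to $\mathcal B=\{F_T-F_S\leq m_{S,T}\}$ and to $\mathcal B=\{F_T-F_S\geq m_{S,T}\}$. As the law of $\tilde y$ has density at most $2$, we find that $F_T-F_S-m_{S,T}\to0$ in probability when $S\to\tau_+$, uniformly in $T\geq S$. Choose $S_n\uparrow\tau_+$ such that, for $S=S_n$, this variable exceeds $2^{-n}$ in absolute value with probability at most $2^{-n}$. The function $m(T):=\sum_{j<n}m_{S_j,S_{j+1}}+m_{S_n,T}$, for $S_n\leq T<S_{n+1}$, is as required.
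\end{proof}

\begin{coro}\label{cor.center}
Let $\kappa\leq0$, with $\Lambda$ finite or not. If $[A]_q<\infty$, then $A_\tau-m(\tau,R_\tau)$ converges in probability for some deterministic function $m$.
\end{coro}

\begin{proof}
Write $dA=a(\tau,y)d\tau$, where $\partial_y\log a=-2-v^2$. Let $\Lambda=\infty$. If $\|y-\tilde y\|_S\leq L$, the increments of $A$ after $S$ along the two paths differ by $O_L(\int_S|y-\tilde y|\,dA)$. By the Cauchy--Schwarz inequality, Lemma \ref{lem.center} applies with $\eps_S^2=\sum_{j\geq q_S-1}(\Delta_j^qA)^2$.

If $\Lambda<\infty$, take $m(\tau,y)=\int_0^\tau a(u,y)du$. Then $d(A-m)=-\partial_ym\,dy-\frac12\partial_y^2m\,dq$. Along the path, $|\partial_ym|+|\partial^2_ym|\lesssim m\asymp A$, which is in $L^2(dq)$ by \eqref{eq.facts}. So $A-m$ converges.
\end{proof}

\subsubsection{A necessary condition}

The converse will be used twice, so we state it for a general diffusion.

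\begin{lemm}\label{lem.scalar}
Let $y$ satisfy \eqref{eq.y}, with either $q_\infty<\infty$ almost surely or $\int\vs(\tau,0)^2d\tau=\infty$. Let $dA=a(\tau,y)d\tau$, where $\partial_ya\neq0$ and $\big|\partial_y\log|\partial_ya|\big|\leq K_0$, and put $\Phi:=\int|\partial_ya|\,d\tau$. Let $Z$ be a tail variable of $(y,A)$ which is smooth for the translations of $A$, with derivative $\lambda$. Then $[\Phi]_q<\infty$ almost surely on $\{\lambda\neq0\}$.
\end{lemm}

\begin{proof}
\emph{A local estimate.} Put $L=4e^{4K_0}$ and $L_1=2e^{2K_0}L$. Let $S$ be a stopping time and $\E_S:=\E[\cdot\,|\,\F_S]$. Let $\bar q$ and $\bar\Phi$ be the increments of $q$ and $\Phi$ after $S$, computed with $y$ frozen at $y_S$. They are $\F_S$-measurable. Let $\varphi\geq0$ be an $\F_S$-measurable Lipschitz function, with $\varphi(0)=0$ and compact support in $[0,L]\cap[0,\bar q_\infty)$. Let $J$ solve $dJ=J(\partial_y\vs\,dW+\partial_y\mu\,d\tau)$ with $J_S=1$, and define
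\[
\chi:=\varphi(\bar q)\Big(1-\frac{q-q_S}{L_1}\Big)_+,\qquad h:=\frac J\vs\,\frac{d\chi}{d\tau},\qquad U:=\int\chi J\,d\Phi,\qquad u:=\int\varphi(\bar q)\,d\bar\Phi .
\]
Let $O$ be the supremum of $|y-y_S|+|\log J|$ over the window $\{0\leq q-q_S\leq L_1\}$. In the clock $q$, both $y$ and $\log J$ have bounded coefficients, so $O$ has uniformly Gaussian conditional tails. Comparing true and frozen clocks gives
\[
U\leq e^{KO}u,\qquad \int h^2d\tau\leq Ke^{KO}\|\dot\varphi\|_2^2 .
\]
With a conditional probability bounded below, $|y-y_S|\leq1$ and $|\log J|\leq K$ on the whole window. Then $q-q_S\leq L_1/2$ on the support of $\varphi(\bar q)$, and $U\gtrsim u$. Therefore $\E_SU\gtrsim u$ and $\E_SU^2\lesssim u^2$.

The derivative of $y$ in the Cameron--Martin direction $\int h\,d\tau$ is $\chi J$. So after the support of $\chi$, the derivative of $(y,A)$ is $(0,\pm U)$, and the integration by parts formula on Wiener space gives
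\[
\E_S[\lambda U]=\pm\,\E_S\Big[Z\int h\,dW\Big].
\]
Indeed, this formula is classical when $Z$ is a $C^1_b$ function of $(y_T,A_T)$, with $T$ beyond the support of $\varphi(\bar q)$, and the coefficients have bounded derivatives. The general case follows by making the coefficients constant in $y$ outside a growing interval, and then approximating $(Z,\lambda)$ in $L^2$. The moment bounds above justify both limits.

Put $\lambda_S=\E_S\lambda$ and $\epsilon_S^2=\E_S(\lambda-\lambda_S)^2$. We have shown that
\begin{equation}\label{eq.local}
\big(|\lambda_S|-K\epsilon_S\big)\,u\leq K\,\Big|\E_S\Big[Z\int h\,dW\Big]\Big| .
\end{equation}
The factor in parentheses tends to $|\lambda|$ as $S\to\tau_+$.

\emph{The case $q_\infty<\infty$.} Here $y$ converges. For $S$ large, $\bar q_\infty\leq L$ and the frozen clocks are comparable with the true ones. On $\{\lambda\neq0\}$, for $S$ large, \eqref{eq.local} yields $\int\varphi(\bar q)\,d\bar\Phi\lesssim\|\dot\varphi\|_2$ for all admissible $\varphi$. Take $\varphi$ linear on the first half of $[0,\bar q_\infty)$ and non-increasing on the second half, and integrate by parts. By duality $\bar\Phi\in L^2(d\bar q)$, so $[\Phi]_q<\infty$.

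\emph{The case $\int\vs(\tau,0)^2d\tau=\infty$.} Now $q_\infty=\bar q_\infty=\infty$. Let $S_0=0$, and let $S_{i+1}$ be the first time after $S_i$ at which $y$ or $q$ has moved by $1$. Put $\ell_i=q_{S_{i+1}}-q_{S_i}$, and let $n_i$ be the number of times $S_j$ in the window starting at $S_i$. We have $\Prob(\ell_i\leq\eps\,|\,\F_{S_i})\leq Ke^{-1/(K\eps)}$. So all conditional moments of $1/\ell_i$ and of $2^{n_i}$ are uniformly bounded.

Take $S=S_i$ and $\varphi(r)=\min(r,L-r)_+$, and call $u_i$ the corresponding value of $u$. Let $\langle Z\rangle$ be the bracket of the martingale $\E_\tau Z$. By the Kunita--Watanabe inequality, with weight $2^{-n}$ on $[S_{i+n},S_{i+n+1}]$, the square of the right-hand side of \eqref{eq.local} is at most
\[
K\sum_{n\geq0}2^{-n}\,\E_{S_i}\big[\langle Z\rangle_{S_{i+n+1}}-\langle Z\rangle_{S_{i+n}}\big].
\]
The sum over $i$ of these terms has finite expectation, so $\sum u_i^2<\infty$ on $\{\lambda\neq0\}$. Since $u_i$ is $\F_{S_i}$-measurable and $\E_{S_i}(n_i/\ell_i)^2\leq K$, we also have $\sum(n_iu_i/\ell_i)^2<\infty$ there.

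On $[S_{i+1},S_{i+2}]$ we have $|y-y_{S_i}|\leq2$ and $e^{-4K_0}\ell_i\leq\bar q\leq L/2$. So $\Phi$ increases by at most $Ku_i/\ell_i$ on this interval. Consider the indices $i$ for which this interval meets $\{j\leq q\leq j+1\}$. The $n$-th from the last has $n_i\geq n$. By the Cauchy--Schwarz inequality, for $j\geq1$ we get $(\Delta^q_j\Phi)^2\lesssim\sum(n_iu_i/\ell_i)^2$, the sum being over these indices. Each index is used at most three times, so $[\Phi]_q<\infty$.
\end{proof}

\subsection{An energy inequality}\label{sec.energy}

From now on, unless stated otherwise, we work conditionally on the whole path $R$ and on the initial point, in the time $c\in[0,C_\infty)$. Thus $D$ is a deterministic increasing $C^1$ function of $c$.

Let $Z$ be a smooth tail variable for the action of $G$, with derivative $\lambda$. Then $\lambda_c:=\E[\lambda\,|\,\F_c]$ is a bounded martingale converging to $\lambda$. Let $F(c,g)$ be the expectation of $Z$ given $g_c=g$. This function is bounded and invariant under $\SO(d-1)$ on the right. It is smooth in $g$, with bounded right-invariant derivatives, and it solves the backward Kolmogorov equation of \eqref{eq.g}. For a left-invariant field $Y$ we have $YF(c,g_c)=\lambda_c(\Ad(g_c)Y)$. Computing the bracket of the bounded martingale $F(c,g_c)$, we obtain
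\begin{equation}\label{eq.energy}
\lambda_c=0\ \text{ on }\Ad(g_c)\,\mathfrak{so}(d-1),\qquad \E\int_0^{C_\infty}\sum_{i=2}^d\lambda_c\big(\Ad(g_c)V_i\big)^2dc<\infty .
\end{equation}
The quotient of the diffusion by $G$ is $R$. By Lemma \ref{lem.dev} and Proposition \ref{prop.temp}, it suffices in each case to construct $\bb$ and to show that $\lambda$ vanishes on the Lie algebra of its stabilizer. All the stabilizers involved are connected.

\subsection{The case where $\Q$ is finite}\label{sec.finite}

\paragraph{Type (a).}
The process $\hat g:=ge^{-DH}$ solves $d\hat g=\hat g\sum_i\Ad(e^{DH})V_i\circ dB^i$, and $|\Ad(e^{DH})V_i|^2\lesssim1+\sn^2D$ is integrable. So $\hat g$ converges in $G$. Since $\eta-D$ converges, so does $ge^{-\eta H}$, whose projection is the light ray. As $H$ commutes with $\mathfrak{so}(d-1)$, the form $\lambda_c$ vanishes on $\Ad(\hat g_c)\mathfrak{so}(d-1)$, which converges to the Lie algebra of the stabilizer of $\bb$.

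\paragraph{Type (b), with $\kappa\leq0$.}
Here $\sum(\Delta^C_nD)^2<\infty$, so the function $\beta_0(c):=\int_c^{C_\infty}e^{-k(c'-c)}dD'$ is square integrable and tends to zero. If $\kappa=0$, then $d(x+\beta_0\Theta)=\beta_0\,dN$, and $x$ converges.

For $\kappa=-1$ we use a construction which is valid whatever $\Q$ and $C_\infty$ are. Consider the equation
\begin{equation}\label{eq.beta}
d\beta=k\sinh\beta\cosh\beta\,dc-dD .
\end{equation}
Its solutions on $[0,T]$ with $\beta(T)=0$ are non-negative, at most $\beta_0$, and increase with $T$. They are locally bounded, uniformly in $T$, because the backward flow of $k\sinh\beta\cosh\beta$ comes down from infinity. Their limit is a finite solution $\beta$ on $[0,C_\infty)$, with $0\leq\beta\leq\beta_0$. By \eqref{eq.x}, the point $\hat x:=\cosh\beta\,x+\sinh\beta\,\Theta$ of $\Hyp^d$ satisfies
\begin{equation}\label{eq.focal}
d\hat x=k\hat x\,d\hat q+\sinh\beta\,dN,\qquad d\hat q:=\sinh^2\beta\,dc .
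\end{equation}
So $e^{-k\hat q}\hat x$ is a martingale with values in the future cone, and it converges. In type (b) we have $\hat q_\infty<\infty$ and $\beta\to0$, so $\hat x$ and $x$ converge in $\Hyp^d$.

In both cases $g_c$ stays in a compact set. Since $C_\infty=\infty$, the integrand in \eqref{eq.energy} tends to zero along a sequence. Thus $\lambda$ vanishes on a limit of the algebras $\Ad(g_c)\mathfrak{so}(d)$, that is on the Lie algebra of the stabilizer of $x_\infty$.

\paragraph{Type (b), with $\kappa=1$.}
Let $\eps_S^2$ be the part of $\Q$ in which both times exceed $S$. Let $\psi$ be a smooth probability density supported in $(0,1)$, and put $f(c):=\int\psi(c'-c)e^{2i\eta'}dc'$. With absolute constants,
\[
|df/dc|^2+|f-e^{2i\eta}|^2\lesssim\int_c^{c+1}\sin^2(\eta'-\eta)\,dc',\qquad 1-|f|^2\lesssim\eps_S^2\ \text{ after }S .
\]
From the time when $\eps_S$ falls below a small absolute constant, we can therefore write $f=|f|e^{2i\bar\eta}$ with $\bar\eta$ continuous. We extend $\bar\eta$ as a constant to earlier times. With $p:=d\bar\eta/dC$ and $\beta:=\bar\eta-\eta$, we have for such $S$
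\begin{equation}\label{eq.phase}
\int_S^{\tau_+}\big(p^2+\sin^2\beta\big)\,dC\lesssim\eps_S^2 .
\end{equation}
Put $\hat x=\cos\beta\,x+\sin\beta\,\Theta$ and $\hat\Theta=-\sin\beta\,x+\cos\beta\,\Theta$. Up to terms in $d(\eta-D)$, which have finite total variation,
\[
d\hat x=p\,\hat\Theta\,dc+\sin\beta\,(dN-k\Theta\,dc),\qquad d\hat\Theta=-p\,\hat x\,dc+\cos\beta\,(dN-k\Theta\,dc).
\]
The function $r(c):=\int_c^\infty e^{-k(c'-c)}(p-k\sin\beta\cos\beta)(c')\,dc'$ is square integrable and tends to zero. The martingale part of $\hat x+r\hat\Theta$ has finite bracket, and its drift
\[
kr\sin^2\beta\;\hat\Theta-\big(k\sin^2\beta+rp+kr\sin\beta\cos\beta\big)\,\hat x
\]
is integrable. Hence $\hat x$ converges.

The future of the path determines $\bar\eta$ only modulo $\pi$, so it remains to fix the sign of $\hat x_\infty$. For this we stop conditioning on $R$. Let $y,\tilde y$ be two temporal paths with $\|y-\tilde y\|_S\leq L$ and with $\eps:=\eps_S(y)+\eps_S(\tilde y)$ small. Their clocks $dC$ are comparable after $S$. By \eqref{eq.phase}, the difference $\phi$ of their phases $\bar\eta$ satisfies
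\[
2\int_S|\sin\phi|\,|d\phi|\leq\int_S\big((d\phi/dC)^2+\sin^2\phi\big)dC=O_L(\eps^2).
\]
As $C_\infty=\infty$, we have $\liminf|\sin\phi|=0$, so after $S$ the function $\phi$ stays within $O_L(\eps)$ of a single multiple of $\pi$.

Lemma \ref{lem.center} thus applies, and $\bar\eta-m_1(\tau)$ converges in probability for some deterministic $m_1$. Modulo $\pi$, the limit is $\T(R)$-measurable. It is constant, because $C_\infty=\infty$ forces $\Lambda=\infty$. After adding a constant to $m_1$, the limit lies in $\pi\mathbb Z$. With $m=m_1-\eta$, the point $\cos m\;x+\sin m\;\Theta$ then converges in probability to some $\bb=\pm\hat x_\infty$. The stabilizer is treated as for $\kappa\leq0$, along a sequence on which $\sin\beta$ also tends to zero.

\subsection{The case where $\Q$ is infinite}\label{sec.infinite}

In this section $D_\infty=\infty$, since otherwise $\Q$ would be finite.

\subsubsection{The spherical case}

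Here necessarily $C_\infty=\infty$. Let $\pi$ be a non-trivial irreducible unitary representation of $G=\SO(d+1)$, let $e$ be a vector, and put $u(c):=\int_GF(c,g)\,\pi(g)^{-1}e\,dg$. This vector is bounded and fixed by $\SO(d-1)$. The backward equation gives
\[
du=-\pi(H)u\,dD-\frac12\sum_i\pi(V_i)^2u\,dc,\qquad d|u|^2=\sum_i|\pi(V_i)u|^2dc .
\]
So $|u|$ is non-decreasing, and the distance $r(c)$ from $u(c)$ to the space of $\SO(d)$-fixed vectors is square integrable.

Suppose that $u$ is not identically zero. Then this space is non-zero, so it is spanned by a single unit vector $u_0$, and $\langle\pi(e^{\theta H})u_0,u_0\rangle$ is a normalized Gegenbauer polynomial of positive degree in $\cos\theta$. In particular $\dist(\pi(e^{\theta H})u_0,\mathbb Cu_0)\gtrsim|\sin\theta|$. By Duhamel's formula, $|u(c')-\pi(e^{(D-D')H})u(c)|\lesssim\int_c^{c'}r$. For large $c<c'$ we deduce
\[
|\sin(D'-D)|\lesssim r(c)+r(c')+\int_c^{c'}r ,
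\]
which contradicts $\Q=\infty$. By the Peter--Weyl theorem, $F(c,\cdot)$ is constant. So $\lambda=0$, which is type (c).

\subsubsection{The flat case}

Write $\lambda=(\zeta,\Omega)\in\R^d\times\bigwedge^2\R^d$, the two components corresponding to translations and to rotations about the origin. The restriction of $\lambda_c$ to the rotations about $x_c$ is $Y_c:=\Omega_c-x_c\wedge\zeta_c$. So \eqref{eq.energy} becomes
\begin{equation}\label{eq.flat}
\Theta_c\wedge Y_c=0,\qquad \E\int|Y_c|^2dc<\infty .
\end{equation}
We write $\E_c=\E[\cdot\,|\,\F_c]$ and $\epsilon_c^2:=\E_c|\zeta-\zeta_c|^2$, which tends to zero almost surely.

\paragraph{The case $C_\infty=\infty$.}
The process $Y+\int\Theta\wedge\zeta_c\,dD$ is a martingale. Let $\varphi(c)=\min(c-n,1,n+3-c)_+$. Integrating by parts,
\[
\E_n\int\varphi\;\Theta_c\wedge\zeta_c\,dD=\E_n\int\dot\varphi\,Y_c\,dc .
\]
By \eqref{eq.flat}, the right-hand side is almost surely square summable in $n$. On the left, $\E_n[\Theta_c\wedge\zeta_c]=e^{-k(c-n)}\Theta_n\wedge\zeta_n+O(\epsilon_n)$. Hence, on $\{\zeta\neq0\}$,
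\[
\sum_n(\Delta^C_{n+1}D)^2\,1_{G_n^\eps}<\infty,\qquad\text{where } G_n^\eps:=\big\{|\Theta_n\wedge\zeta_{n-1}|\geq\eps|\zeta_{n-1}|\big\}.
\]
Given $\F_{n-1}$, the variable $\Theta_n$ has a bounded density, so Lemma \ref{lem.jeulin} applies. Since $\Q=\infty$, we get $\zeta=0$ almost surely. Then \eqref{eq.flat} gives $\Omega=0$. This is type (c).

\paragraph{The case $C_\infty<\infty$.}
Now $\Theta$ converges to some $\theta_\infty$, and $x/D\to\theta_\infty$. The clock $w:=\int D^2dc$ diverges, because $\Q=\infty$, and $\V_1<\infty$ means $\int w\,dc<\infty$. Put $z:=x-D\Theta$, so that $dz=-D\,dN+kD\Theta\,dc$. By the Cauchy--Schwarz inequality $\int D\,dc=o(\sqrt w)$, and thus $\E|z|^2\lesssim1+w$. Since $\Omega_c$ is bounded, \eqref{eq.flat} shows that
\begin{equation}\label{eq.flat2}
\E\int|\tilde Y|^2dw<\infty,\qquad\text{where }\tilde Y:=(x/D)\wedge\zeta_c .
\end{equation}
It follows that $\theta_\infty\wedge\zeta=0$.

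Next, \eqref{eq.flat} gives $\Theta\wedge\Omega_c=\Theta\wedge x\wedge\zeta_c=-z\wedge\tilde Y$, so $\int|\Theta\wedge\Omega_c|^2|z|^{-2}dw<\infty$. On the set $\{2^n\leq w\leq2^{n+1}\}$ we have $\int|z|^{-2}dw\geq4^n/\int|z|^2dw$. By Fatou's lemma this does not tend to zero, so $\int|z|^{-2}dw=\infty$. Therefore $\theta_\infty\wedge\Omega=0$. We have shown:
\begin{equation}\label{eq.kill}
\lambda\text{ vanishes on the translations orthogonal to }\theta_\infty\text{ and on the rotations fixing }\theta_\infty .
\end{equation}

\begin{lemm}\label{lem.flat}
If $\Prob(\zeta\neq0)>0$, then $\V_1<\infty$.
\end{lemm}

\begin{proof}
In this proof the index $n$ refers to the time at which $w=2^n$. Since $d(x/D)=z\,d(1/D)$, the process $\tilde Y-\int z\wedge\zeta_c\,d(1/D)$ is a martingale. Let $\varphi$ be the piecewise linear function of $w$ supported in $[2^n,2^{n+3}]$ and equal to $1$ on $[2^{n+1},2^{n+2}]$. Then
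\[
2^{n/2}\,\E_n\int\varphi\;z\wedge\zeta_c\,d(-1/D)=2^{n/2}\,\E_n\int\frac{d\varphi}{dw}\,\tilde Y\,dw,
\]
and the right-hand side is square summable by \eqref{eq.flat2}. On the support of $\varphi$, we have $\E_n|z-z_n|^2\lesssim2^n$ and $|\E_n(z-z_n)|=o(2^{n/2})$. As $\epsilon_c\to0$, this gives $\E_n[z\wedge\zeta_c]=z_n\wedge\zeta_n+o(2^{n/2})$. Recall that $\zeta$ is parallel to $\theta_\infty$. Hence, on $\{\zeta\neq0\}$,
\[
\sum_n4^n\Big(\frac1{D_{n+1}}-\frac1{D_{n+2}}\Big)^21_{G_n^\eps}<\infty,\qquad G_n^\eps:=\Big\{|z_n\wedge\theta_\infty|\geq\eps2^{n/2},\ |z_n|\leq\frac{2^{n/2}}{\eps}\Big\}.
\]
By the martingale central limit theorem, $2^{-n/2}z_n$ converges in law, jointly with $\theta_\infty$, to a standard Gaussian vector of $\theta_\infty^\perp$. So Lemma \ref{lem.jeulin} removes the indicators. Since $1/D_n\to0$,
\[
\frac{2^n}{D_n}=\sum_{j\geq n}2^{n-j}\cdot2^j\Big(\frac1{D_j}-\frac1{D_{j+1}}\Big)
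\]
is square summable as well. Finally $\int w\,dc=\int wD^{-2}dw\lesssim1+\sum4^nD_n^{-2}<\infty$.
\end{proof}

If $\V_1=\infty$, Lemma \ref{lem.flat} and \eqref{eq.kill} give type (d). Suppose that $\V_1<\infty$. Then $\int|z|^2dc<\infty$ almost surely, and It\^o's formula gives
\[
d\langle z,\Theta\rangle=\langle z,d\Theta\rangle-kD\,dc .
\]
Since $\langle z,\Theta\rangle=\langle x,\Theta\rangle-D$ and $\eta-D$ converges, $\delta-A$ converges almost surely.

Let us stop conditioning on $R$, and add $A$ as a coordinate of the process, with an independent Gaussian initial value $A_0$. The estimate \eqref{eq.energy}, hence \eqref{eq.kill}, remains valid for this enlarged process. Now \eqref{eq.kill} is the hypothesis of Lemma \ref{lem.dev} for the equivariant variable $(\theta_\infty,\lim(\delta-A))$. We conclude that
\begin{equation}\label{eq.enlarged}
\delta-A\text{ converges, and }\ \T(R,A,x,\Theta)=\sigma\big(\theta_\infty,\lim(\delta-A)\big)\vee\T(R,A).
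\end{equation}
This case is completed in Section \ref{sec.delay}.

\subsubsection{The hyperbolic case}

We use half-space coordinates $(\mathsf n,e^{-b})\in\R^{d-1}\times(0,\infty)$ on $\Hyp^d$. Recall that $e^b$ and $e^b\mathsf n$ are restrictions of linear maps on $\R^{1,d}$.

\paragraph{Convergence to the ideal boundary.}
We first check that $\hat q_\infty=\infty$ in \eqref{eq.focal}. By \eqref{eq.beta}, for $c<c'$,
\[
D'-D\leq\beta(c)+k\int_c^{c'}\big(\sinh\beta+\sinh^2\beta\big).
\]
If $\hat q_\infty$ were finite, $D$ would be bounded when $C_\infty<\infty$. When $C_\infty=\infty$, averaging over $c\in[n-1,n]$ with $c'=n+1$ would give $\sum(\Delta_n^CD)^2<\infty$. Both contradict $\Q=\infty$.

Let $(\hat{\mathsf n},e^{-\hat b})$ be the coordinates of $\hat x$. By \eqref{eq.focal}, in the clock $\hat q$ the process $\hat b$ has diffusion coefficient at most $1$ and drift at least $k-\frac12\geq\frac12$, while the coefficients of $\hat{\mathsf n}$ are $O(e^{-\hat b})$. So $\hat b$ grows linearly, and $\hat x$ converges to a point $\theta_\infty\in\R^{d-1}\subset\partial\Hyp^d$.

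Let $\{\ell\leq0\}$, with $\ell$ linear, be a half-space which is a neighborhood of $\theta_\infty$. Eventually $\ell(\hat x)\leq0$, and then $\ell(x)>0$ implies $d\ell(x)=\ell(\Theta)\,dD\leq-\ell(x)\,dD$. Thus $\limsup\ell(x)\leq0$ for every such $\ell$, and $x\to\theta_\infty$. In particular $\dist(o,x)-b$ converges to a function of $\theta_\infty$.

\paragraph{Reduction to an additive functional.}
Let $\phi\in(0,\pi)$ be the angle between $\Theta$ and the downward vertical, and put $u=\cos\phi$ and $\mathsf t=\tan(\phi/2)$. For a real Brownian motion $B$,
\begin{equation}\label{eq.phi}
\begin{gathered}
db=u\,dD,\qquad du=\sin^2\phi\,dD-ku\,dc-\sin\phi\,dB,\\
d\log\mathsf t=-dD+\frac{dB}{\sin\phi}+\frac{(k-1)u}{\sin^2\phi}\,dc .
\end{gathered}
\end{equation}
So $\log\mathsf t+D$ is a diffusion of the form \eqref{eq.y} in the time $c$, with
\[
\vs(c,y)=\cosh(y-D),\qquad \mu(c,y)=-(k-1)\sinh(y-D)\cosh(y-D).
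\]
Its clock is $\tilde q:=\int dc/\sin^2\phi$. We have $\partial_y\mu\leq0$, and $\int\cosh^2D\,dc=\infty$ because $\Q=\infty$. By Lemma \ref{lem.meet}, $\tilde q_\infty=\infty$, and two copies of $\phi$ can be coupled successfully given $R$. Given $(R,\phi)$, the longitude of $\Theta$ is a Brownian motion on $\Sph^{d-2}$ run with the clock $\tilde q$, so it can be coupled successfully too. Applying Lemma \ref{lem.dev} to the horizontal translations, which act simply transitively on the values of $\theta_\infty$, we obtain
\begin{equation}\label{eq.reduce}
\T(R,x,\Theta)=\sigma(\theta_\infty)\vee\T(R,\phi,b),\qquad \T(R,\phi)=\T(R).
\end{equation}
The same identities hold with $(R,A)$ in place of $R$.

\begin{lemm}\label{lem.hyp1}
Let $Z$ be a tail variable of $(R,\phi,b)$ which is smooth for the translations of $b$. If its derivative is non-zero with positive probability, then $\V_1<\infty$.
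\end{lemm}

\begin{proof}
By Lemma \ref{lem.scalar}, applied given $R$, we have $\sum_j(\Delta_j^{\tilde q}\Phi)^2<\infty$ with positive probability, where $\Phi=\int\sin^2\phi\,dD$. We compare $\sin^2\phi$ with the deterministic function $p\in(0,1)$ defined by
\[
dp=(1-p)\,dc-2p\,dD,\qquad p(0)=1/2 .
\]
Put $dw=dc/p$ and $d\Psi=p\,dD$. Then $w_\infty=\infty$. Otherwise $pe^{2D}$ would be bounded, since its logarithm has differential $(1-p)dw$, and we would get $\int e^{2D}dc\lesssim w_\infty<\infty$.

By \eqref{eq.phi}, the ratio $\Xi:=\sin^2\phi/p$ satisfies, for a Brownian motion $\tilde B$,
\[
d\Xi=2(1-u)\,\Xi\,dD+(2ku^2-\Xi)\,dw+2u\sqrt\Xi\,d\tilde B_w .
\]
Its drift is at least $1$ while $\Xi\leq1/4$. So from any point it reaches $[\eps_1,\infty)$ in an expected $w$-time at most $\eps_1$, for $\eps_1\leq1/4$. Moreover, since $k\geq1$, the process $\log(1+1/\Xi)-(2k+1)w$ is a local supermartingale. These two facts show that the events
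\[
G_n^\eps:=\{\Xi\geq\eps\text{ for }n\leq w\leq n+1\}
\]
have probability tending to one as $\eps\to0$, uniformly in $n\geq1$. On $G_n^\eps$ we have $\Delta_n^w\tilde q\leq1/\eps$ and $\Delta_n^w\Phi\geq\eps\Delta^w_n\Psi$. Hence
\[
\sum_n1_{G^\eps_n}(\Delta_n^w\Psi)^2\leq\eps^{-2}(2+\eps^{-1})\sum_j(\Delta_j^{\tilde q}\Phi)^2,
\]
and Lemma \ref{lem.jeulin} gives $\sum(\Delta_n^w\Psi)^2<\infty$.

Now $dp=p(1-p)\,dw-2\,d\Psi$. So on $\{n\leq w\leq n+1\}$, the function $p$ follows the logistic flow up to an error $O(\Delta_n^w\Psi)$. Let $p_n$ be its value at $w=n$. If $p_n$ did not tend to zero, $p$ would be bounded below. We would then have $dw\asymp dc$ and $d\Psi\asymp dD$, hence $\Q<\infty$. So $p\to0$, and eventually $p_n\leq\frac12p_{n+1}+O(\Delta^w_n\Psi)$. Iterating this inequality shows that $(p_n)$ is square summable, so $\int p\,dc=\int p^2dw<\infty$. Finally, after some time $c_0$ we have $p\leq1/2$, hence $p(c)\geq\frac12\int_{c_0}^ce^{-2(D-D')}dc'$. Therefore $\V_1<\infty$.
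\end{proof}

\begin{lemm}\label{lem.hyp2}
If $\V_1<\infty$, then $D-b-\frac k2C$ converges almost surely.
\end{lemm}

\begin{proof}
By \eqref{eq.phi},
\[
d\big(b+\log(1+u)\big)=dD-\frac k2\,dc+\frac{k-1}2\,\mathsf t^2dc-\mathsf t\,dB .
\]
So it suffices to show that $\mathsf t\to0$ and $\int\mathsf t^2dc<\infty$. The hypothesis means that $\sum(\Delta^D_nC)^2<\infty$. In particular $c=o(D)$.

First, $\liminf\mathsf t=0$. Otherwise $u_+/\sin^2\phi$ would be bounded, and by \eqref{eq.phi} the martingale part of $\log\mathsf t$ would tend to $+\infty$, which is impossible. Next, as long as $\mathsf t\leq1$,
\begin{equation}\label{eq.t}
d\mathsf t^2\leq-2\mathsf t^2dD+2k\,dc+d\mathsf M,
\end{equation}
where $\mathsf M$ is a martingale with $d\langle\mathsf M\rangle\leq4\mathsf t^2dc$. Let $S$ be the first time after $c_0$ at which $\mathsf t\leq1/2$, and $T$ the next time at which $\mathsf t=1$. Solving \eqref{eq.t} gives
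\[
\E_S\int_S^T\mathsf t^2dc\leq\int_S^{C_\infty}e^{-2(D-D_S)}dc+2k\iint_{S<c'<c}e^{-2(D-D')}dc'dc,
\]
which tends to zero uniformly as $c_0\to C_\infty$. It also gives, for $c\in[S,T]$,
\[
\mathsf t^2\leq\frac14e^{-2(D-D_S)}+2k\int_S^ce^{-2(D-D')}dc'+2\sup_{[S,T]}|\mathsf M-\mathsf M_S| .
\]
The middle term tends to zero uniformly as $c_0\to C_\infty$, and the last one tends to zero in probability. So, with probability tending to one, $\mathsf t$ never returns to $1$ and $\int\mathsf t^2dc<\infty$. The same bound shows that $\limsup\mathsf t=0$.
\end{proof}

We now apply Lemma \ref{lem.dev} to the translations of $b$. If $\V_1=\infty$, Lemma \ref{lem.hyp1} gives $\T(R,\phi,b)=\T(R,\phi)$, and \eqref{eq.reduce} yields type (d). If $\V_1<\infty$, we add the coordinate $A$ as in the flat case. By Lemma \ref{lem.hyp2}, the limit of $\eta-b-A$ is an equivariant tail variable with trivial stabilizer. Together with \eqref{eq.reduce}, this shows that \eqref{eq.enlarged} holds here too.

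\subsubsection{The delay}\label{sec.delay}

It remains to conclude from \eqref{eq.enlarged} when $\kappa\leq0$ and $\V_1<\infty$. We no longer condition on $R$. Let $Z$ be a bounded tail variable of the original process $(R,x,\Theta)$. Below, $R_\infty$ is to be omitted if $\Lambda=\infty$.

Suppose that $[A]_q=\infty$. Since $\partial_y\log a=-2-v^2$, the pair $(\log R,A)$ satisfies the hypotheses of Lemma \ref{lem.scalar}, with $d\Phi\asymp dA$. By Lemmas \ref{lem.scalar} and \ref{lem.dev}, $\T(R,A)=\T(R)$. So \eqref{eq.enlarged} gives $Z=f(\theta_\infty,R_\infty,U-A_0)$, where $U$ is a function of the original process. But $A_0$ is independent of that process and has a positive density. Hence, almost surely, $Z=f(\theta_\infty,R_\infty,a)$ for almost every real $a$. Thus $Z$ is a function of $(\theta_\infty,R_\infty)$, which is type (d).

Suppose that $[A]_q<\infty$. By Corollary \ref{cor.center}, $A-m$ converges in probability to a limit of the form $U+A_0$. So $\delta-m$ converges in probability to some $\delta_\infty$. By Lemma \ref{lem.dev}, $\T(R,A)=\sigma(U+A_0)\vee\T(R)$. Then \eqref{eq.enlarged} gives $Z=f(\theta_\infty,\delta_\infty,R_\infty,U+A_0)$, and the last variable is removed as before. This is type (e).

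Finally, if $A_\infty<\infty$ then $\V\lesssim(A_\infty-A_0)^2<\infty$, and we can take $m=0$. Theorem \ref{theo.main} is proved.

\subsection{The integral test and the counterexamples}\label{sec.examples}

\begin{proof}[Proof of Proposition \ref{prop.test}]
If $\Lambda<\infty$, both $R$ and $\rho$ have finite positive limits, and $dC\asymp d\bar C$. Let $\Lambda=\infty$ and fix $R_0$. The drift of $R^2$ is at most $(d+1)(\alpha+R)$, whence
\begin{equation}\label{eq.moment}
\E R_\tau^2\lesssim\rho^2 .
\end{equation}
On the event $G_\tau^\eps=\{R_\tau\leq\rho/\eps\}$ we have $dC\geq\eps^3d\bar C$. So the first claim follows from Lemma \ref{lem.jeulin}.

For the converse we use Nash's argument \cite{nash}. The generator of $R$ is $\frac12R^{1-d}\partial_R(R^{d-1}E\,\partial_R)$, which is symmetric for the measure $R^{d-1}dR$. Let $p$ be a probability density, with respect to this measure, evolving by the forward equation. We have $2E\geq\alpha+R$. Apply Nash's inequality for radial functions in $\R^d$ to the term in $\alpha$, and in $\R^{2d}$, with radius $\sqrt R$, to the term in $R$. This gives
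\[
-\frac d{d\tau}\|p\|_2^2\gtrsim\alpha\|p\|_2^{2+4/d}+\|p\|_2^{2+2/d}.
\]
Thus $r=\|p\|_2^{-2/d}$ satisfies $dr/d\tau\gtrsim1+\alpha/r$. So the evolution over an interval $I$, and its adjoint, map $L^1$ to $L^2$ with norm $O(\rho_I^{-d/2})$, where $\rho_I=|I|+(\int_I\alpha)^{1/2}$. Split $[0,\tau]$ into two intervals with the same $\rho_I$. For large $\tau$, we find that the density of $R_\tau$ is $O(\rho^{-d})$. Therefore
\begin{equation}\label{eq.meanC}
\E\,\frac{dC}{d\tau}\lesssim\frac{d\bar C}{d\tau}+\frac{\alpha^2}{\rho^d}\int_0^\rho\frac{r^{d-3}\,dr}{\alpha+r}\lesssim\frac{d\bar C}{d\tau}\times\begin{cases}1&\text{if }d\geq4,\\ \log(2+\rho/\alpha)&\text{if }d=3,\end{cases}
\end{equation}
which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.counter}]
We define $\alpha$ as a function of $\tau\geq0$, and take it constant before $t_0$. Let $\alpha_n=2^{3^n}$, and let $l_n=1/n$ for the first example and $l_n=1$ for the second. The function $\alpha$ equals $\alpha_n$ on a plateau of length $\sigma^2l_n\alpha_n^2$. Consecutive plateaux are joined smoothly and monotonically over intervals of length $1$. On the $n$-th plateau, $t$ increases by $l_n\alpha_n$ and $\eta$ by $l_n$, so $t_+=\eta_\infty=\infty$ and $\Lambda=\infty$. The junctions contribute a finite amount to $\eta$.

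At the start of the $n$-th plateau, $\rho\lesssim\alpha_n^{2/3}$. By \eqref{eq.moment} and the Borel--Cantelli lemma, almost surely $R\leq\alpha_n^{3/4}$ at that time for all large $n$. In the clock $q$, the process $\log R$ is a Brownian motion with bounded drift. So, again for all large $n$, it stays below $\log\alpha_n$ during the next two units of $q$. Meanwhile $dq\geq d\tau/\alpha_n$, so these two units elapse inside the plateau, and $dC\geq dq/2$. Hence $C$ increases by at least $1$ on every late plateau, and $C_\infty=\infty$.

Let $l_n=1/n$. A late unit interval of the clock $C$ meets at most three plateaux, so $\sum_j(\Delta_j^C\eta)^2<\infty$ because $\sum l_n^2<\infty$. Thus $\Q<\infty$, and we are in type (b).

Let $l_n=1$. On the second half of the $n$-th plateau we have $\rho\asymp\alpha_n^2$. By \eqref{eq.meanC}, the expected increment of $C$ there is $O(\alpha_n^{-2}\log\alpha_n)$, while $\eta$ increases by $1/2$. Thus $\Q=\infty$, which gives type (c) for $\kappa=0$. For $\kappa=-1$, each late plateau contributes at least $e^{-2}$ to $\V_1$, which gives type (d).
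\end{proof}

\end{document}
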